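# A short proof of the existence of escaping Fatou components with disjoint hyperbolic limit sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beltrami, Benini and Saracco proved that, for $\delta>2$, the map $F(z,w)=(e^{-z^2}-\delta w,z)$ has a cycle of four escaping Fatou components, each biholomorphic to $\mathbb H\times\mathbb H$ and each with two disjoint half planes as limit sets. We give a short proof that uses only textbook facts and works for all $\delta>1$. The main observation is that the coordinates of the rescaled iterates omit a disc. Montel's theorem then extends the linearizing map to the whole Fatou component.

## 1. The theorem and its history

Let $\mathbb P^2=\mathbb C^2\cup\ell_\infty$, and identify $\ell_\infty$ with the Riemann sphere $\hat{\mathbb C}$ by $[z:w:0]\mapsto z/w$. As in [1], the *Fatou set* of an automorphism $F$ of $\mathbb C^2$ is the set of points near which the iterates $F^n$ form a normal family of maps to $\mathbb P^2$. Its connected components are the *Fatou components*. A *limit function* on a component is a locally uniform limit of a subsequence of $(F^n)$.

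Put
$$F(z,w)=(e^{-z^2}-\delta w,\;z),\qquad L(z,w)=(-\delta w,\;z).$$
Let $\mathbb H$ be the right half plane. For signs $a,b\in\{+,-\}$ put
$$\Sigma=\{\zeta\in\mathbb C:|\operatorname{Im}\zeta|<\operatorname{Re}\zeta\},\qquad S^{ab}=a\Sigma\times b\Sigma,\qquad S=\bigcup_{a,b}S^{ab}.$$

**Theorem.** *Let $\delta>1$. Then $F$ has four distinct Fatou components $\Omega^{ab}$, which form a cycle: $F(\Omega^{ab})=\Omega^{(-b)a}$. They have the following properties.*

1. *The maps $L^{-n}\circ F^n$ converge locally uniformly on $\Omega^{ab}$ to a biholomorphism $\varphi:\Omega^{ab}\to S^{ab}$, and $\varphi\circ F=L\circ\varphi$. In particular, $\Omega^{ab}$ is biholomorphic to $\mathbb H\times\mathbb H$.*
2. *There are exactly two limit functions $h_1,h_2$ on $\Omega^{ab}$. Both take values in $\ell_\infty$ and have rank $1$ at every point, and*
$$h_1(\Omega^{aa})=h_2(\Omega^{a(-a)})=\mathbb H,\qquad h_1(\Omega^{a(-a)})=h_2(\Omega^{aa})=-\mathbb H.$$

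### Previous results

For $\delta>2$ this is the main result of Beltrami, Benini and Saracco [3]. It builds on work of Benini, Saracco and Zedda [4], who showed that $(e^{-z}+cw,z)$, with $c>1$, has an invariant escaping component biholomorphic to $\mathbb H\times\mathbb H$ with two limit functions of rank $1$. Beltrami [2] extended [3] to the maps $(e^{-z^m}+\delta e^{2\pi i/m}w,z)$ with $m\ge2$ and $\delta>2$.

The main difficulty is to control the whole Fatou component, and not only the orbits known to stay where the exponential is bounded. All three papers do this by the "plurisubharmonic method" of [5] and [1]. We know of no earlier proof by another route.

### What is new

The contribution is the proof, and chiefly Step 2 below, which replaces that method by Montel's theorem. The table compares it with the proof in the arXiv version of [3].

| Task | In [3] | Here |
|---|---|---|
| Invariant region | An infinite union of products of truncated sectors with tuned apertures and radii | The points lying deeper than a fixed distance inside $S$ |
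| Control of the whole component | A growth estimate from [4], three estimates on harmonic functions, a maximum principle across analytic sets, and analytic discs | One identity, Montel's theorem and the open mapping theorem |
| Bijectivity of $\varphi$ | Hurwitz's theorem for maps, a boundary argument and an exhaustion by sectors | One contraction |
| Rank and limit sets | Separate estimates and a Rouché theorem in $\mathbb C^2$ | Read off from $\varphi$ |

The larger range $\delta>1$ needs no extra work. Section 3 shows that the same proof gives the theorem of [2], also for $\delta>1$.

We keep two ideas from [3, 4]: the Koenigs-type formula $\varphi=\lim L^{-n}\circ F^n$, and working first away from the set where $h_1\in\{0,\infty\}$. We use no result from those papers.

### Tools

We use the identity, open mapping and inverse function theorems, Cauchy's estimate, the contraction principle, and the following standard facts about a connected open set $U\subset\mathbb C^2$.

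- **(A)** (Vitali) A normal sequence of holomorphic maps $U\to\mathbb P^k$ that converges on a nonempty open subset converges locally uniformly on $U$.
- **(B)** (Montel) If holomorphic functions $g_n:U\to\mathbb C$ omit a fixed open disc and have a finite limit on a nonempty open subset, then they converge locally uniformly to a holomorphic function $U\to\mathbb C$. (If $\zeta_0$ is the centre of the disc, apply (A) to the uniformly bounded functions $1/(g_n-\zeta_0)$. Their limit has no zeros by Hurwitz's theorem.)
- **(C)** The complement of a proper analytic subset of $U$ is connected and dense in $U$.

## 2. Proof of the theorem

Put $\lambda=\sqrt\delta$ and $r=1/(\lambda-1)$, so that $\lambda r=r+1$. We use the norm
$$\|(z,w)\|=\max(|z|,\lambda|w|)$$
and write $B(p,t)$ for its closed balls. Since $|e^{-z^2}|<1$ on $\pm\Sigma$, we have
$$\|Lp\|=\lambda\|p\|,\qquad L(S^{ab})=S^{(-b)a},\qquad \|F-L\|\le1\ \text{ on }S.\tag{1}$$
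Let $\varphi_n=L^{-n}\circ F^n$. Both $F$ and $L$ have Jacobian determinant $\delta$, so
$$\det D\varphi_n=1,\qquad \varphi_n\circ F=L\circ\varphi_{n+1}.\tag{2}$$

### Step 1. Convergence deep inside $S$

Define
$$V^{ab}=\{p:B(p,r)\subset S^{ab}\},\qquad V=\bigcup_{a,b}V^{ab}.$$
Each $V^{ab}$ is nonempty, open and convex. For $p\in V^{ab}$, (1) gives
$$B(F(p),r)\subset B(Lp,r+1)=L\big(B(p,r)\big)\subset S^{(-b)a}.$$
Thus $F(V^{ab})\subset V^{(-b)a}$, and orbits starting in $V$ stay in $S$. Hence on $V$
$$\|\varphi_{n+1}-\varphi_n\|=\|L^{-n-1}\circ(F-L)\circ F^n\|\le\lambda^{-n-1}\qquad(n\ge0).$$
These bounds sum to $r$. So $\varphi_n$ converges uniformly on $V$ to a holomorphic map $\varphi=(\alpha,\beta)$ with
$$\|\varphi(p)-p\|\le r\qquad(p\in V).\tag{3}$$
In particular $\varphi(V^{ab})\subset S^{ab}$, so $\alpha$ and $\beta$ have no zeros on $V$.

Since $L^2=-\delta\,\mathrm{id}$, we have
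$$F^{2n}=(-\delta)^n\varphi_{2n},\qquad F^{2n+1}=(-\delta)^nL\circ\varphi_{2n+1}.$$
As maps to $\mathbb P^2$, the even and odd iterates therefore converge locally uniformly on $V$ to the maps into $\ell_\infty$ given by
$$h_1=\alpha/\beta,\qquad h_2=-\delta/h_1.\tag{4}$$
So $V^{ab}$ lies in a Fatou component, which we call $\Omega^{ab}$. An automorphism maps its Fatou set homeomorphically onto itself, so $F(\Omega^{ab})=\Omega^{(-b)a}$.

By (A), $F^{2n}$ and $F^{2n+1}$ converge locally uniformly on all of $\Omega^{ab}$. We still call their limits $h_1$ and $h_2$. By the identity theorem, they take values in $\ell_\infty$ and satisfy $h_2=-\delta/h_1$ throughout $\Omega^{ab}$.

### Step 2. Convergence on the whole component

*Claim: $\varphi_n$ converges locally uniformly on $\Omega^{ab}$, and its limit $\varphi$ maps $\Omega^{ab}$ into $S^{ab}$.*

Let
$$G=\{p\in\Omega^{ab}:h_1(p)\ne0,\infty\}.$$
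This open set contains $V^{ab}$. By (C), it is connected and dense in $\Omega^{ab}$. Let $U$ be any connected open set that meets $V^{ab}$ and has compact closure in $G$. Such sets cover $G$.

Write $F^n=(z_n,w_n)$, so that $w_{n+1}=z_n$. On $U$, the functions $z_n,w_n$ have no zeros for large $n$, and $z_n/w_n$ tends uniformly to $h_1$ for even $n$ and to $h_2$ for odd $n$. The definition of $F$ and the relation $h_1h_2=-\delta$ give
$$\frac{e^{-z_n^2}}{z_n}=\frac{z_{n+1}}{w_{n+1}}+\delta\,\frac{w_n}{z_n}\longrightarrow0\quad\text{uniformly on }U.\tag{5}$$
Hence $|e^{-z_n^2}|\le|z_n|$ on $U$ for all large $n$. Writing $z_n=x+iy$, we get
$$y^2-x^2\le\log|z_n|\le|x|+|y|,\qquad\text{and so}\qquad |y|\le|x|+1.\tag{6}$$
For large $n$ the same bound holds for $w_n=z_{n-1}$.

Up to order, $L^{-n}$ multiplies the two coordinates by real numbers of modulus at most $\lambda^{1-n}$. So, for all large $n$, each coordinate $\zeta$ of $\varphi_n$ satisfies
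$$|\operatorname{Im}\zeta|\le|\operatorname{Re}\zeta|+\lambda^{1-n}\quad\text{on }U.\tag{7}$$
In particular, these coordinates omit the disc $|\zeta-3i|<1$. They converge on $U\cap V^{ab}$, so by (B) they converge locally uniformly on $U$. Thus $\varphi=(\alpha,\beta)=\lim\varphi_n$ exists and is holomorphic on $G$, and (7) gives $\varphi(G)\subset\overline S$.

By (2), $\det D\varphi=1$, so $\varphi$ is an open map. Hence $\varphi(G)$ lies in the interior of $\overline S$, which is $S$. Since $\varphi(G)$ is connected and meets $S^{ab}$, it lies in $S^{ab}$.

It remains to show that $G=\Omega^{ab}$. By the identity theorem, $h_1=\alpha/\beta$ on $G$. The function $z/w$ maps $S^{ab}$ onto the half plane $ab\,\mathbb H$, where $ab$ is the product of the signs. So $h_1(G)\subset ab\,\mathbb H$. By density, $h_1(\Omega^{ab})$ lies in the closure of this half plane in $\hat{\mathbb C}$.

Since $\varphi$ is open, $h_1$ is nonconstant, so $h_1(\Omega^{ab})$ is open. It therefore lies in $ab\,\mathbb H$ itself, which contains neither $0$ nor $\infty$. Thus $G=\Omega^{ab}$, and the claim is proved.

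### Step 3. The limit is a biholomorphism

The four sets $S^{ab}$ are disjoint and $\lim\varphi_n$ maps $\Omega^{ab}$ into $S^{ab}$, so the four components are distinct. Let $\Omega$ be their union. By (2), the map $\varphi:\Omega\to S$ is a local biholomorphism and $\varphi\circ F=L\circ\varphi$. We show that each $q\in S$ has exactly one preimage.

Suppose first that $B(q,4r)\subset S$, so that $B(q,3r)\subset V$. The preimages of $q$ in $V$ are the fixed points in $V$ of
$$T(p)=q+p-\varphi(p).$$
By (3), $T(V)\subset B(q,r)$. For $p\in B(q,r)$ and $\|v\|=1$, Cauchy's estimate for $t\mapsto T(p+tv)-q$ on $|t|\le2r$ gives $\|DT(p)v\|\le\frac12$. So $T$ is a contraction of $B(q,r)$, and $q$ has exactly one preimage in $V$.

Now let $q\in S$ be arbitrary. For all large $n$,
$$B(L^nq,4r)=L^n\big(B(q,4r\lambda^{-n})\big)\subset S.$$
Hence $L^nq$ has exactly one preimage in $V$. Equivalently, $q$ has exactly one preimage in $F^{-n}(V)\subset\Omega$.

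The sets $F^{-n}(V)$ increase with $n$, and their union is $\Omega$. Indeed, for $p\in\Omega$ we have $\varphi_n(p)\to\varphi(p)\in S$, so for large $n$
$$B(F^n(p),r)=L^n\big(B(\varphi_n(p),r\lambda^{-n})\big)\subset S.$$
Thus $q$ has exactly one preimage in $\Omega$, and $\varphi:\Omega^{ab}\to S^{ab}$ is a biholomorphism. Finally, $(z,w)\mapsto(z^2,w^2)$ maps $S^{ab}$ biholomorphically onto $\mathbb H\times\mathbb H$. This proves part 1.

### Conclusion

On $\Omega^{ab}$, the function $h_1$ is the composition of the biholomorphism $\varphi$ with the surjective submersion
$$S^{ab}\to ab\,\mathbb H,\qquad (z,w)\mapsto z/w.$$
So $h_1$ has rank $1$ everywhere and image $ab\,\mathbb H$. It follows that $h_2=-\delta/h_1$ has rank $1$ everywhere and image $-ab\,\mathbb H$. In particular $h_1\ne h_2$.

Every subsequence of $(F^n)$ has infinitely many even or infinitely many odd indices, so there is no other limit function. This proves part 2. $\blacksquare$

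## 3. The same proof for $e^{-z^m}$

This section is not needed for the theorem. Let $m\ge2$, $\delta>1$, $\omega=e^{2\pi i/m}$ and $c=\delta\omega$, and put
$$F(z,w)=(e^{-z^m}+cw,\;z),\qquad L(z,w)=(cw,\;z).$$
In Section 2, replace $-\delta$ by $c$ and let $a,b$ range over the $m$-th roots of unity. Replace $\Sigma$ by $\{|\arg\zeta|<\pi/(2m)\}$ and the index $(-b)a$ by $(\omega b)a$. Replace $ab\,\mathbb H$ by $(a/b)\Gamma$, where $\Gamma=\{|\arg\zeta|<\pi/m\}$.

The only estimate that needs a new proof is (6). Let
$$E=\{\operatorname{Re}\zeta^m\ge0\}=\bigcup_a a\overline\Sigma.$$
Suppose that $\zeta\notin E$ and $|e^{-\zeta^m}|\le|\zeta|$. Let $\theta\in(0,\pi/(2m)]$ be the angle from $\zeta$ to the nearest boundary ray of $E$. Then $|\zeta|>1$ and $|\zeta|^m\sin m\theta=-\operatorname{Re}\zeta^m\le\log|\zeta|$, so
$$\operatorname{dist}(\zeta,E)=|\zeta|\sin\theta\le|\zeta|\sin m\theta\le|\zeta|^{1-m}\log|\zeta|\le1.$$
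Since $cE=E$, estimate (7) becomes $\operatorname{dist}(\zeta,E)\le\lambda^{1-n}$. The coordinates of $\varphi_n$ again omit a fixed disc, and Steps 2 and 3 continue as before.

We obtain $m^2$ distinct Fatou components $\Omega^{ab}$, on whose union $F$ is conjugate to $L$. Each is biholomorphic to $S^{ab}$, and hence, by $(z^m,w^m)$, to $\mathbb H\times\mathbb H$. The limit functions are $h_1$ and $h_2=c/h_1$. They have rank $1$, and they are distinct because $h_1$ is nonconstant. Their images $(a/b)\Gamma$ and $(\omega b/a)\Gamma$ coincide if $(a/b)^2=\omega$ and are disjoint otherwise.

The components are permuted by $(a,b)\mapsto(\omega b,a)$, whose square is multiplication by $\omega$. Pairs with $(a/b)^2=\omega$ exist exactly when $m$ is odd, and they form one cycle of period $m$. All other pairs have period $2m$. This is the main theorem of [2], now for every $\delta>1$.

## References

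[1] L. Arosio, A. M. Benini, J. E. Fornæss and H. Peters, *Dynamics of transcendental Hénon maps*, Math. Ann. **373** (2019); arXiv:1705.09183.

[2] V. Beltrami, *Automorphisms of $\mathbb C^2$ with cycles of escaping Fatou components with hyperbolic limit sets*, arXiv:2401.16903 (2024).

[3] V. Beltrami, A. M. Benini and A. Saracco, *Escaping Fatou components with disjoint hyperbolic limit sets*, Math. Z. **307** (2024), article 37; arXiv:2308.05529.

[4] A. M. Benini, A. Saracco and M. Zedda, *Invariant escaping Fatou components with two rank-one limit functions for automorphisms of $\mathbb C^2$*, Ergodic Theory Dynam. Systems, published online 2021; arXiv:2011.02756.

[5] J. E. Fornæss, *Short $\mathbb C^k$*, in *Complex Analysis in Several Variables*, Adv. Stud. Pure Math. **42**, Math. Soc. Japan, 2004.
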